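\documentclass[10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of uniform controllability for the wave equation
with vanishing fractional viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bugariu and Micu proved that the one-dimensional wave equation with a lumped
control remains uniformly null-controllable under a vanishing viscosity of
fractional order $\al\in[0,1)\setminus\{\frac12\}$, and that the weak limits of
the controls bring the wave equation to rest. We give a short, self-contained
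proof of their theorem. In place of biorthogonal sequences built from entire
functions and multipliers, it uses one finite Blaschke product, Plancherel's
theorem and the mean value inequality. The same argument covers every
$\al\geq0$ other than $\frac12$, with no distinction between the hyperbolic
and the parabolic range.

\medskip
\noindent{\it Mathematical subject codes:} 93B05, 30E05, 42C15.
\end{abstract}

\section{Introduction}

Let $T>0$. The controlled string studied in this paper is
\begin{equation}\label{wave}
\left\{
\begin{array}{ll}
u_{tt}-\partial_{xx}^2u=v(t)f(x)&(t,x)\in(0,T)\times(0,\pi)\\
u(t,0)=u(t,\pi)=0&t\in(0,T)\\
u(0,x)=u^0(x),\quad u_t(0,x)=u^1(x)&x\in(0,\pi).
\end{array}\right.
\end{equation}
We write $\widehat\varphi_n=\int_0^\pi\varphi(x)\sin(nx)\,dx$ for $n\geq1$, and
assume that no coefficient $\widehat f_n$ of the profile $f\in L^2(0,\pi)$
vanishes. The initial data are taken in the space $\mathcal H_0$ of pairs
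$(u^0,u^1)\in H^1_0(0,\pi)\times L^2(0,\pi)$ such that
$$
\|(u^0,u^1)\|_{\mathcal H_0}^2:=\sum_{n\geq1}
\frac{n^2|\widehat u^0_n|^2+|\widehat u^1_n|^2}{|\widehat f_n|^2}<\infty .
$$
A function $v\in L^2(0,T)$ is called a {\it control in time $T$} if the
corresponding solution satisfies $u(T,\cdot)=u_t(T,\cdot)=0$. Finding one
amounts to prescribing the moments of $v$ against the functions $e^{int}$,
$n\in\ZZ^*=\ZZ\setminus\{0\}$. These are orthogonal on $(0,2\pi)$, so
Parseval's identity solves the problem for $T\geq2\pi$.

Bugariu and Micu \cite{BM} asked whether such a control can be obtained as a
limit of controls of the viscous equation
\begin{equation}\label{visc}
u_{tt}-\partial_{xx}^2u+2\ve(-\partial_{xx}^2)^{\al}u_t
+\ve^2(-\partial_{xx}^2)^{2\al}u=v_\ve(t)f(x),
\end{equation}
with the boundary and initial conditions of \eqref{wave}. Here $\ve\in(0,1)$,
and $(-\partial_{xx}^2)^\al$ is the operator which multiplies $\sin(nx)$ by
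$n^{2\al}$. The exponents of the moment problem are now
$$
\lm_n=\rho_n+in,\qquad \rho_n=\ve|n|^{2\al}\qquad(n\in\ZZ^*),
$$
and orthogonality is lost. For $\al<1$, the following answer is the main
theorem of \cite{BM}. Our proof does not need that restriction.

\begin{teor}\label{main}
Let $\al\in[0,\infty)\setminus\{\frac12\}$, and let $f\in L^2(0,\pi)$ satisfy
$\widehat f_n\neq0$ for all $n\geq1$. There are $T>0$ and $C>0$, depending
only on $\al$, such that for all $(u^0,u^1)\in\mathcal H_0$ and $\ve\in(0,1)$
equation \eqref{visc} has a control $v_\ve$ in time $T$ with
$$
\|v_\ve\|_{L^2(0,T)}\leq C\,\|(u^0,u^1)\|_{\mathcal H_0}.
$$
Every weak limit of $(v_\ve)$ in $L^2(0,T)$ as $\ve\to0$ is a control in time
$T$ for \eqref{wave}, with the same initial data.
\end{teor}

The value $\al=\frac12$ has to be excluded, since spectral controllability
fails there \cite{BM}. A related problem with $\al=1$ is treated in
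\cite{MOP}. For the transport equation with vanishing viscosity, see
\cite{CG,Gla,KL}.

The proof in \cite{BM}, which is the only earlier one we know, constructs a
biorthogonal sequence. It estimates an infinite Weierstrass product on the real
axis, in several regimes of $\al$, $\ve$ and the frequency. It then builds a
multiplier adapted to those regimes, applies the Paley--Wiener theorem, and
passes by convolution to a second biorthogonal sequence. An inequality of
Ingham type \cite{Ing} comes out as a by-product. We prove such an inequality
directly, namely
\begin{equation}\label{ingham0}
\sum_{n}|a_n|^2e^{-\omega\rho_n}\leq
C\int_0^{T}\Big|\sum_{n}a_ne^{-\lm_nt}\Big|^2dt
\end{equation}
for finite sums, with $T$, $\omega$ and $C$ independent of $\ve$.
Theorem \ref{main} follows from it by duality.

The idea is to move the exponents one unit to the right. The Blaschke product
with zeros $1+\lm_n$ then has its derivative bounded on the imaginary axis by
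a constant $L$ independent of $\ve$. This one bound is used twice. It shows
that every sum $\sum a_ne^{-(1+\lm_n)t}$ has at least half of its energy in
$(0,2L)$. Together with the spacing of the imaginary parts, it also bounds the
coefficients $a_n$ by the energy on $(0,\infty)$.

The tools have a long history. Working first on the half-line and then
restricting to a bounded interval goes back to Schwartz \cite{Sch} and, in
control theory, to Fattorini and Russell \cite{FR}. Recovering coefficients
from the derivative of a Blaschke product at its zeros is standard in Hardy
space interpolation \cite{SS}; see \cite{JP} for its use in controllability.
Our restriction step is a first-moment form of Bernstein's inequality in model
spaces, which Dyakonov \cite{Dya} showed to hold exactly when the inner
function has a bounded derivative. The work closest in method is that of Koike
and Laheurte \cite{KL}. They use Blaschke products and model spaces to reduce
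finite-time to infinite-time observability for the transport--diffusion
equation with vanishing viscosity, whose spectrum is real. Our contribution is
the observation that, after the shift, these ideas reduce Theorem \ref{main}
to the single elementary sum in Lemma \ref{sum}. No result of the works just
cited is used in the proof.

Section 2 reduces the control problem to a moment problem. Inequality
\eqref{ingham0} is established in Section 3, and Theorem \ref{main} is deduced
from it in Section 4. The Appendix contains the proof of Lemma \ref{sum}.

\section{The moment problem}

In this section we allow $\ve=0$, so that \eqref{visc} includes \eqref{wave}.
A weak solution with control $v$ is determined by its Fourier coefficients.
Testing against $\sin(nx)$ shows that these satisfy
\begin{equation}\label{ode}
\widehat u_n''+2\rho_n\widehat u_n'+(n^2+\rho_n^2)\widehat u_n=\widehat f_n\,v,
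\qquad \widehat u_n(0)=\widehat u_n^0,\quad \widehat u_n'(0)=\widehat u_n^1
\qquad(n\geq1).
\end{equation}

\begin{prop}\label{moments}
Let $\ve\in[0,1)$. A function $v\in L^2(0,T)$ is a control in time $T$ for
\eqref{visc} if and only if
\begin{equation}\label{pm}
\int_0^Tv(T-t)e^{-\lm_nt}\,dt=d_n:=
-e^{-\lm_nT}\,\frac{\widehat u^1_{|n|}+\overline\lm_n\widehat u^0_{|n|}}
{\widehat f_{|n|}}\qquad(n\in\ZZ^*).
\end{equation}
\end{prop}

\begin{proof}
For $n\in\ZZ^*$ put $q_n=\widehat u_{|n|}'+\overline\lm_n\widehat u_{|n|}$.
By \eqref{ode}, $q_n'+\lm_nq_n=\widehat f_{|n|}v$. Hence
$$
q_n(T)=e^{-\lm_nT}q_n(0)+\widehat f_{|n|}\int_0^Tv(T-t)e^{-\lm_nt}\,dt,
$$
and \eqref{pm} says that $q_n(T)=0$ for all $n\in\ZZ^*$. Since
$\lm_n\neq\lm_{-n}$, the two conditions $q_{\pm n}(T)=0$ are equivalent to
$\widehat u_{|n|}(T)=\widehat u_{|n|}'(T)=0$.
\end{proof}

\section{An Ingham-type inequality}

Throughout this section $\al\in[0,\infty)\setminus\{\frac12\}$,
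$\ve\in(0,1)$, and $J$ is a nonempty finite subset of $\ZZ^*$. The shifted
exponents are
$$
\mu_n=1+\lm_n=r_n+in,\qquad r_n=1+\rho_n\geq1 .
$$
We first estimate the Blaschke product with zeros $\mu_n$, $n\in J$. We then
use it to localize exponential sums in time and to recover their coefficients.

\subsection{A finite Blaschke product}

The formula for $\rho_n$ enters this section only through the following
estimate. Its proof, a comparison with two integrals, is in the Appendix.

\begin{lema}\label{sum}
There is a constant $L$, depending only on $\al$, such that
$$
\sum_{k\in\ZZ^*}\frac{2r_k}{r_k^2+(y-k)^2}\leq L
\qquad(y\in\RR,\ \ve\in(0,1)).
$$
\end{lema}

Define
$$
B(z)=\prod_{k\in J}\frac{z-\mu_k}{z+\overline\mu_k}.
$$
For real $y$ we have $|B(iy)|=1$. Logarithmic differentiation and
Lemma \ref{sum} give
\begin{equation}\label{phase}
W(y):=-\frac{B'(iy)}{B(iy)}=\sum_{k\in J}\frac{2r_k}{r_k^2+(y-k)^2}\in[0,L].
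\end{equation}

\begin{lema}\label{zeros}
For every $n\in J$ we have $|B'(\mu_n)|^{-2}\leq e^{(8L+21)r_n}$.
\end{lema}

\begin{proof}
From the definition of $B$,
$$
|B'(\mu_n)|^{-2}
=4r_n^2\prod_{k\in J\setminus\{n\}}
\left|\frac{\mu_n+\overline\mu_k}{\mu_n-\mu_k}\right|^2
=4r_n^2\prod_{k\in J\setminus\{n\}}
\left(1+\frac{4r_nr_k}{(r_n-r_k)^2+(n-k)^2}\right).
$$
A factor with $r_k\leq2r_n$ is at most $1+9r_n^2/(n-k)^2$. The logarithms of
these factors therefore add up to at most
$$
2\int_0^\infty\ln\left(1+\frac{9r_n^2}{x^2}\right)dx=6\pi r_n .
$$
If $r_k>2r_n$, then $(r_n-r_k)^2\geq r_k^2/4$. By Lemma \ref{sum} with $y=n$,
the logarithms of these factors add up to at most
$$
\sum_{k\in\ZZ^*}\frac{16r_nr_k}{r_k^2+(n-k)^2}\leq8Lr_n .
$$
It remains to note that $4r_n^2\leq e^{2r_n}$ and $2+6\pi<21$.
\end{proof}

\subsection{Localization in time}

Given complex numbers $(a_n)_{n\in J}$, consider an exponential sum and its
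Laplace transform,
$$
g(t)=\sum_{n\in J}a_ne^{-\mu_nt}\quad(t>0),\qquad
G(z)=\sum_{n\in J}\frac{a_n}{z+\mu_n},
$$
and set
$$
H(z)=B(z)\,G(-z).
$$
The zeros of $B$ cancel the poles of $G(-z)$. Thus $H$ is a rational function
which vanishes at infinity and has at most simple poles, located among the
points $-\overline\mu_k$. By partial fractions, $H$ is the Laplace transform
of a sum $h(t)=\sum_{k\in J}b_ke^{-\overline\mu_kt}$. Write $\|\cdot\|$ for
the norm of $L^2(0,\infty)$. The definition of $H$, the equality $|B(iy)|=1$
and Plancherel's theorem give
\begin{equation}\label{H}
H(\mu_n)=-a_nB'(\mu_n)\quad(n\in J),\qquad \|h\|=\|g\| .
\end{equation}

\begin{prop}\label{local}
We have $\displaystyle\|g\|^2\leq2\int_0^{2L}|g(t)|^2\,dt$.
\end{prop}

\begin{proof}
Differentiate $H(z)=B(z)G(-z)$ and use $\overline{B(iy)}=1/B(iy)$ to obtain
$$
-H'(iy)\overline{H(iy)}-G'(-iy)\overline{G(-iy)}=W(y)\,|G(-iy)|^2
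\qquad(y\in\RR).
$$
The functions $-H'$ and $-G'$ are the Laplace transforms of $th(t)$ and
$tg(t)$. Integrating in $y$, we get from Plancherel's theorem and
\eqref{phase} that
$$
\int_0^\infty t|h(t)|^2dt+\int_0^\infty t|g(t)|^2dt
=\frac1{2\pi}\int_\RR W(y)|G(-iy)|^2dy\leq L\|g\|^2 .
$$
The first term is nonnegative, so
$$
\int_{2L}^\infty|g(t)|^2dt\leq\frac1{2L}\int_0^\infty t|g(t)|^2dt
\leq\frac12\|g\|^2 .\qedhere
$$
\end{proof}

\subsection{Evaluation of the coefficients}

We can now prove \eqref{ingham0}.

\begin{teor}\label{ingham}
Let $\omega=8L+22$. For every $\ve\in(0,1)$, every finite set $J\subset\ZZ^*$
and all complex numbers $(a_n)_{n\in J}$,
$$
\sum_{n\in J}|a_n|^2e^{-\omega\rho_n}\leq
28\,e^{\omega}\int_0^{2L}\Big|\sum_{n\in J}a_ne^{-\lm_nt}\Big|^2dt .
$$
\end{teor}

\begin{proof}
The discs $D_n=\{z:|z-\mu_n|<\frac12\}$ are pairwise disjoint, because
$\operatorname{Im}\mu_n=n$. They lie in the right half-plane, where $H$ is
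holomorphic. For $x+iy\in D_n$ we have $e^{-r_n}\leq\sqrt e\,e^{-x}$, so the
mean value inequality gives
$$
e^{-r_n}|H(\mu_n)|^2\leq\frac{4\sqrt e}{\pi}\iint_{D_n}e^{-x}|H(x+iy)|^2\,dx\,dy .
$$
By Plancherel's theorem, for every $x>0$,
$$
\int_\RR|H(x+iy)|^2dy=2\pi\int_0^\infty e^{-2xt}|h(t)|^2dt\leq2\pi\|h\|^2 .
$$
Summing over the discs yields
$\sum_{n\in J}e^{-r_n}|H(\mu_n)|^2\leq8\sqrt e\,\|h\|^2\leq14\|h\|^2$.
Combining this with \eqref{H}, Lemma \ref{zeros} and
Proposition \ref{local}, we find
$$
\sum_{n\in J}|a_n|^2e^{-\omega r_n}\leq\sum_{n\in J}e^{-r_n}|H(\mu_n)|^2
\leq14\|g\|^2\leq28\int_0^{2L}|g(t)|^2dt .
$$
Since $r_n=1+\rho_n$ and $g(t)=e^{-t}\sum_{n\in J}a_ne^{-\lm_nt}$, the theorem
follows.
\end{proof}

\section{Controllability results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix any $T\geq4L+12$, so that $T\geq2L$ and $2T-2\geq\omega$. Since
$|\lm_n|\leq|n|(1+\rho_n)\leq|n|e^{\rho_n}$, the numbers $d_n$ in \eqref{pm}
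satisfy
$$
\sum_{n\in\ZZ^*}|d_n|^2e^{\omega\rho_n}
\leq2\sum_{n\in\ZZ^*}e^{(\omega+2-2T)\rho_n}\,
\frac{|\widehat u^1_{|n|}|^2+n^2|\widehat u^0_{|n|}|^2}{|\widehat f_{|n|}|^2}
\leq4\|(u^0,u^1)\|_{\mathcal H_0}^2 .
$$
Let $C=(112\,e^\omega)^{1/2}$. By the Cauchy--Schwarz inequality and
Theorem \ref{ingham}, for every finitely supported sequence $(a_n)$,
$$
\Big|\sum_na_nd_n\Big|\leq C\,\|(u^0,u^1)\|_{\mathcal H_0}
\Big\|\sum_na_ne^{-\lm_nt}\Big\|_{L^2(0,T)} .
$$
Hence $\sum_na_ne^{-\lm_nt}\mapsto\sum_na_nd_n$ is a well-defined linear
functional on a subspace of $L^2(0,T)$, of norm at most
$C\|(u^0,u^1)\|_{\mathcal H_0}$. The Riesz representation theorem, applied on
the closure of this subspace, provides a solution $v_\ve$ of \eqref{pm} with
$\|v_\ve\|_{L^2(0,T)}\leq C\|(u^0,u^1)\|_{\mathcal H_0}$. By
Proposition \ref{moments}, $v_\ve$ is a control for \eqref{visc}.

Now let $\ve_j\to0$ and $v_{\ve_j}\rightharpoonup v$ in $L^2(0,T)$. For each
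fixed $n$ we have $\lm_n\to in$. Thus $e^{-\lm_nt}\to e^{-int}$ uniformly on
$[0,T]$, and $d_n$ tends to its value at $\ve=0$. So $v$ satisfies \eqref{pm}
with $\ve=0$, and by Proposition \ref{moments} it is a control for
\eqref{wave}.
\end{proof}

\begin{obs}
If $f$, $u^0$ and $u^1$ are real, the real part of $v_\ve$ is also a control,
and it satisfies the same bound.
\end{obs}

\begin{obs}
The time $4L+12$ is explicit by \eqref{L} below, and it is
$O(|2\al-1|^{-1})$ as $\al\to\frac12$. Like the time obtained in \cite{BM}, it
is not claimed to be optimal.
\end{obs}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{sum}]
We split the sum according to the distance from $k$ to $y$.

Suppose first that $|y-k|<|k|/2$. Then $|k|/2<|y|<2|k|$, so the number
$r=1+\ve|y|^{2\al}\geq1$ satisfies $4^{-\al}r\leq r_k\leq4^\al r$. Therefore
$$
\frac{2r_k}{r_k^2+(y-k)^2}=\frac{2}{r_k+(y-k)^2/r_k}
\leq2\cdot4^\al\,\frac{r}{r^2+(y-k)^2}.
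$$
The function $x\mapsto r/(r^2+x^2)$ is even, decreasing for $x>0$, bounded by
$1$, and has integral $\pi$ over $\RR$. These terms thus contribute at most
$2(2+\pi)4^\al$.

Suppose next that $|y-k|\geq|k|/2$. Then
$$
\frac{2r_k}{r_k^2+(y-k)^2}\leq\frac{8(1+\rho_k)}{r_k^2+k^2}
\leq\frac8{k^2}+8\phi(|k|),
\qquad\text{where}\quad
\phi(x)=\frac{\ve x^{2\al}}{x^2+\ve^2x^{4\al}} .
$$
Let $m\geq1$ and $m\leq x\leq m+1\leq2m$. From $m$ to $x$, the numerator of
$\phi$ does not decrease and its denominator grows by a factor of at most
$4\cdot16^\al$. Hence $\phi(m)\leq4\cdot16^\al\phi(x)$. The substitution
$s=\ve x^{2\al-1}$, allowed because $\al\neq\frac12$, removes $\ve$:
$$
\sum_{m\geq1}\phi(m)\leq4\cdot16^\al\int_0^\infty\phi(x)\,dx
=\frac{4\cdot16^\al}{|2\al-1|}\int_0^\infty\frac{ds}{1+s^2}
=\frac{2\pi\,16^\al}{|2\al-1|}.
$$
Adding the contributions, with both signs of $k$, proves the lemma with
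\begin{equation}\label{L}
L=2(2+\pi)4^\al+\frac{8\pi^2}{3}+\frac{32\pi\,16^\al}{|2\al-1|}.
\end{equation}
\end{proof}

\end{document}
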